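\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\Conn}{\mathbf{Conn}}
\newcommand{\Flat}{\mathbf{Flat}}
\newcommand{\Quant}{\mathbf{QuantMorph}}
\newcommand{\Ham}{\mathbf{HamSympl}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\DK}{\mathrm{DK}}
\newcommand{\R}{\mathbb{R}}

\title{The higher quantomorphism group as a strict stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give an elementary proof of the theorem of Fiorenza, Rogers and Schreiber
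  which places the quantomorphism $\infty$-group of a $U(1)$-$n$-connection in a
  long homotopy fiber sequence, as an extension of the Hamiltonian
  symplectomorphisms by the flat $(n-1)$-connections. We present this
  $\infty$-group as the ordinary stabilizer of a \v{C}ech-Deligne cocycle $c$.
  The fiber sequence is then the pullback of one short exact sequence of chain
  complexes along $\phi\mapsto\phi^*c-c$. This formula also shows that the last
  map of the sequence is a crossed homomorphism. It is a homomorphism over an
  $(n-1)$-connected manifold, and an example shows that it cannot be made into
  one in general.
\end{abstract}

\tableofcontents

\section{Motivation}

\subsection{Geometric prequantization via stabilizers}

The Kostant-Souriau extension (see \cite{Kostant,Brylinski}) is easiest to see
for an exact symplectic manifold $(X,d\alpha)$, prequantized by the trivial
bundle with connection form $\alpha$. A quantomorphism is then a diffeomorphism
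$\phi$ together with a function $g\colon X\to U(1)$ such that
\[
  \phi^*\alpha-\alpha=\tfrac{1}{2\pi i}\,d\log g\,.
\]
Thus the quantomorphism group is the stabilizer of $\alpha$ in
$\mathrm{Diff}(X)\ltimes C^\infty(X,U(1))$, and the extension is the pullback of
\[
  0\to H^0(X;U(1))\to C^\infty(X,U(1))\to
  \mathrm{im}\bigl(\tfrac{1}{2\pi i}\,d\log\bigr)\to 0
\]
along $\phi\mapsto\phi^*\alpha-\alpha$. This description is classical; compare
\cite{ILM}, and see \cite{Vizman} for related constructions of abelian
extensions by pullback.

The central result of \cite{FRS}, Theorem 3.3.1 there, generalizes the extension
to any $U(1)$-$n$-connection $\nabla$ on a manifold $X$. It gives a long homotopy
fiber sequence
\begin{equation}\label{long}
  \Flat(X)\longrightarrow\Quant(\nabla)\longrightarrow\Ham(\nabla)
  \xrightarrow{\ \nabla_*\ }\B\Flat(X)\,,
\end{equation}
where $\Flat(X)$ is the smooth $\infty$-group of flat
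$U(1)$-$(n-1)$-connections on $X$. We show that the argument above already proves
this, once $\alpha$ is replaced by a \v{C}ech-Deligne cocycle and $g$ by a
cochain.

One point of the statement needs care. In \cite{FRS}, (\ref{long}) is called a
sequence of smooth $\infty$-groups. Its four terms are $\infty$-groups and its
first two maps are homomorphisms. If the phrase is taken to mean that $\nabla_*$
is a homomorphism too, then it is false for every $n$
(Proposition \ref{counter}). We prove (\ref{long}) for all $X$, $n$ and $\nabla$,
with $\nabla_*$ a \emph{crossed} homomorphism (Theorem \ref{main}). We also prove
the stronger reading for $(n-1)$-connected $X$ (Corollary \ref{central}).

\subsection{The need for a strict model}

The proof in \cite{FRS} takes place in the $\infty$-topos of smooth stacks (see
also \cite{dcct}). It uses the factorization of maps into 1-epimorphisms and
1-monomorphisms, its uniqueness and pullback stability, and the equivalence
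between looping and delooping. It also needs diffeomorphisms to act on smooth
families of connections, and it needs the loop object of the stack of such
families to be $\Flat(X)$. These two inputs are referred to differential
concretification, whose original formulation was later corrected in \cite{BSS}.

The closest later work is that of Bunk and Shahbazi \cite{BS}. They construct the
action of diffeomorphisms by Kan extension over a category of good covers. Using
left fibrations, they then obtain the extension formed by the first three terms
of (\ref{long}), for general higher geometric structures. They also strictify the
gauge action on higher $U(1)$-connections by the Dold-Kan correspondence. For
bundle gerbes, related extensions are studied in \cite{BMS,JK}.

None of this machinery is needed for (\ref{long}). If covers are indexed by
points, a device due to Godement \cite[II.5.8]{Godement}, then diffeomorphisms act
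strictly on cochains. If the diffeomorphism group is enlarged by a contractible
group of cochains, then the homotopy stabilizer of $\nabla$ becomes an ordinary
stabilizer. The theorem and the group structures can then be read off from two
strict pullback squares. The resulting simplicial group is the finite counterpart
of the dg Lie algebra of vector fields and \v{C}ech-Deligne cochains in
\cite{FRS2}. From \cite{FRS} we use only the definitions.

\section{Smooth higher stacks}

Here we list the textbook facts that we use, recall the objects in (\ref{long}),
and make the action of diffeomorphisms strict.

\subsection{Basic notions}\label{basic}

Smooth stacks are presented by simplicial presheaves on the site of Cartesian
spaces $U$, and presheaves of simplicial groups present smooth $\infty$-groups.
We use the following facts; see \cite{GJ} for the first two and
\cite[Section 6.2.2]{Lurie} for the third.
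\begin{enumerate}
\item[(a)] The Dold-Kan functor $\DK$, from non-negatively graded chain complexes
  to simplicial abelian groups, is exact, and $\pi_k\DK(K)=H_k(K)$.
\item[(b)] A surjective homomorphism of simplicial groups is a Kan fibration, and
  together with its kernel it gives a fiber sequence of classifying spaces. A
  strict pullback along a Kan fibration is a homotopy pullback.
\item[(c)] Stackification preserves finite homotopy limits and all homotopy
  colimits.
\end{enumerate}
By (c) we may work over one $U$ at a time, as long as all constructions are
natural in $U$. Inside $\DK(\cdots)$ the rightmost term is in degree $0$.

\subsection{The stack of connections on a manifold}\label{conn}

Fix $n\geq1$ and a paracompact smooth manifold $X$ with a good open cover
$\{V_i\}$. The sheaf of groups $\Aut(X)$ sends $U$ to the diffeomorphisms of
$U\times X$ over $U$. Let $\Omega^k_v$ be the sheaf on $U\times X$ of vertical
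$k$-forms, that is, of $k$-forms defined on the tangent spaces to the fibers
$\{u\}\times X$. The vertical Deligne complex is
\[
  \mathcal{D}=\Bigl(C^\infty(-;U(1))\xrightarrow{\frac{1}{2\pi i}d\log}
  \Omega^1_v\xrightarrow{d}\cdots\xrightarrow{d}\Omega^n_v\Bigr)\,,
\]
placed in cohomological degrees $0,\dots,n$. For an open cover $\mathcal{W}$ of
$U\times X$, let $C^\bullet(\mathcal{W})$ be the total \v{C}ech complex of
$\mathcal{D}$. We write it additively, with differential $D$ and cocycles
$Z^\bullet$.

The stack $U(1)$-$n$-$\Conn(X)$ of \cite[Section 2.10]{FRS}, which we shorten to
$\Conn(X)$, is given by the local data for the cover $\{U\times V_i\}$. So it is
presented by
\begin{equation}\label{M}
  M=\DK\bigl(C^0\to\cdots\to C^{n-1}\to Z^n\bigr)\,.
\end{equation}
The stack $\Flat(X)=\Flat$-$U(1)$-$(n-1)$-$\Conn(X)$ is defined in the same way
with $n-1$ in place of $n$, requiring the forms of top degree to be closed (for
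$n=1$, requiring $d\log g=0$). For $\eta\in C^{n-1}$ this requirement is exactly
the $\Omega^n_v$-component of the equation $D\eta=0$. So $\Flat(X)$ is presented
by
\begin{equation}\label{A}
  A=\DK\bigl(C^0\to\cdots\to C^{n-2}\to Z^{n-1}\bigr)\,.
\end{equation}
A connection $\nabla\colon X\to\B^nU(1)_{\mathrm{conn}}$ is represented by a
cocycle $c\in Z^n$ over $U=\R^0$. We denote its pullback to any $U$ by $c$ as well.

\begin{definition}[{\cite[Definitions 3.2.1 and 3.2.4]{FRS}}]
  The \emph{quantomorphism $\infty$-group} $\Quant(\nabla)$ is the homotopy fiber
  over $\nabla$ of
  \[
    \nabla_*\colon\Aut(X)\to\Conn(X)\,,\qquad \phi\mapsto\phi^*\nabla\,.
  \]
  Its group structure is that of the homotopy stabilizer of $\nabla$, that is, of
  the loops at $\nabla$ in $\Conn(X)/\!/\Aut(X)$. The group $\Ham(\nabla)$ is its
  1-image in the sheaf $\Aut(X)$: the subsheaf of those $\phi$ which lift to
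  $\Quant(\nabla)$ locally in $U$.
\end{definition}

\subsection{The action of diffeomorphisms}

Diffeomorphisms do not preserve the cover $\{U\times V_i\}$, so we pass to a
limit over covers.

\begin{lemma}\label{strict}
  There is a presheaf of cochain complexes $U\mapsto C^\bullet(U)$, on which
  $\Aut(X)$ acts strictly by pullback of local data, and a quasi-isomorphism
  $C^\bullet(\{U\times V_i\})\to C^\bullet(U)$ natural in $U$.
\end{lemma}
\begin{proof}
  Consider the covers $\mathcal{W}=(W_y)$ indexed by the points $y\in U\times X$,
  with $y\in W_y$. They form a directed set under shrinking the $W_y$. Put
  $C^\bullet(U)=\varinjlim C^\bullet(\mathcal{W})$. A map
  $f\colon U'\times X\to U\times X$ covering a map $U'\to U$ pulls back vertical
  forms, and it pulls back covers and cochains by
  \[
    (f^*\mathcal{W})_y=f^{-1}(W_{f(y)})\,,\qquad
    (f^*a)_{y_0\dots y_p}=f^*\bigl(a_{f(y_0)\dots f(y_p)}\bigr)\,.
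  \]
  Since $(fg)^*=g^*f^*$, this gives the presheaf structure and a compatible
  action.

  Choose $i(x)$ with $x\in V_{i(x)}$. Restriction to the cover
  $W_{(u,x)}=U\times V_{i(x)}$ gives the comparison map, naturally in $U$. By the
  five lemma it suffices to check that it is a quasi-isomorphism for each sheaf
  $F$ in $\mathcal{D}$ separately. Every cover has a point-indexed refinement, so
  the target computes \v{C}ech cohomology, which on a paracompact space is sheaf
  cohomology \cite[II.5.10]{Godement}. The source computes the same by Leray's
  theorem \cite[II.5.4]{Godement}, because $F$ has no higher cohomology on the
  contractible sets $U\times V_{i_0\dots i_p}$. Indeed the $\Omega^k_v$ are fine,
  and $C^\infty(-;U(1))$ is the quotient of a fine sheaf by $\mathbb{Z}$.
\end{proof}

From now on we use $C^\bullet=C^\bullet(U)$ in (\ref{M}) and (\ref{A}). By the
lemma, $M$ and $A$ still present $\Conn(X)$ and $\Flat(X)$, and $\nabla_*$ is the
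map $\phi\mapsto\phi^*c$.

\section{Higher integrated Kostant-Souriau extensions}

We prove the theorem in Section \ref{general} and specialize it to highly
connected manifolds in Section \ref{connected}.

\subsection{The quantomorphism $\infty$-group extension}\label{general}

\begin{theorem}\label{main}
  Let $X$ be a smooth manifold and $\nabla\colon X\to\B^nU(1)_{\mathrm{conn}}$ a
  $U(1)$-$n$-connection. There is a pasting of homotopy pullback squares
  \[
  \xymatrix{
    \Flat(X)\ar[r]\ar[d] & \Quant(\nabla)\ar[r]\ar[d] & {*}\ar[d]\\
    {*}\ar[r] & \Ham(\nabla)\ar[r]^-{\nabla_*} & \B\Flat(X)
  }
  \]
  whose left square is an extension of smooth $\infty$-groups. The map $\nabla_*$
  is a crossed homomorphism for the pullback action on $\B\Flat(X)$, and the right
  square lifts to a homotopy pullback of smooth $\infty$-groups
  \begin{equation}\label{twisted}
  \vcenter{\xymatrix@C=40pt{
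    \Quant(\nabla)\ar[r]\ar[d] & \Ham(\nabla)\ar[d]^{(\mathrm{id},0)}\\
    \Ham(\nabla)\ar[r]^-{(\mathrm{id},\nabla_*)} & \Ham(\nabla)\ltimes\B\Flat(X)\,.
  }}
  \end{equation}
\end{theorem}

\begin{proof}
  Write $G=\Aut(X)(U)$. All that follows is natural in $U$.

  \emph{The exact sequence.} The connected component of $0$ in $M$ is
  \[
    B=\DK\bigl(C^0\to\cdots\to C^{n-1}\to DC^{n-1}\bigr)\,.
  \]
  Let $P$ be $\DK$ of the acyclic complex with $C^{n-k}\oplus C^{n-k-1}$ in degree
  $k\geq1$, with $0\oplus C^{n-1}$ in degree $0$, and with differential
  $(a,b)\mapsto(0,a)$. The formula $p(a,b)=a+Db$ defines a chain map onto the
  complex of $B$. The map $b\mapsto(-1)^k(-Db,b)$ in degree $k$ identifies the
  complex of $A$ with its kernel. So we have a $G$-equivariant exact sequence
  \[
    0\to A\to P\xrightarrow{\ p\ }B\to0\,,\qquad P\simeq *\,.
  \]

  \emph{The stabilizer.} The simplicial group $G\ltimes P$, with product
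  $(\phi,x)(\psi,y)=(\phi\psi,\psi^*x+y)$, acts on $M$ from the right by
  $m\cdot(\phi,x)=\phi^*m-px$. Put $\delta(\phi)=\phi^*c-c$. The stabilizer of $c$
  and its image in $G$ are
  \[
    Q=\{(\phi,x): px=\delta(\phi)\}\,,\qquad H=\{\phi:\delta(\phi)\in B\}\,.
  \]
  Hence both squares in
  \begin{equation}\label{squares}
  \vcenter{\xymatrix{
    A\ar[r]\ar[d] & Q\ar[r]\ar[d] & P\ar[d]^{p}\\
    {*}\ar[r] & H\ar[r]^{\delta} & B
  }}
  \end{equation}
  are strict pullbacks. The vertical maps are surjective homomorphisms, so both
  are homotopy pullbacks, and the left one is a short exact sequence of simplicial
  groups.

  \emph{The terms.} The outer rectangle of (\ref{squares}) gives
  $A\simeq\Omega B$ as $\infty$-groups. As $B$ is connected, it presents
  $\B\Flat(X)$. The map $x\mapsto c+px$ is a Kan fibration from the contractible
  $P$ onto the component $c+B$ of $M$. Its pullback along $\phi\mapsto\phi^*c$ is
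  $Q$, so $Q$ presents $\Quant(\nabla)$ and its image $H$ presents $\Ham(\nabla)$.
  The group structure is the right one, because $G\to G\ltimes P$ is a weak
  equivalence and the orbit of $c$ under $G\ltimes P$ is a union of components of
  $M$, so that the component of $c$ in $M/\!/G$ is $\B Q$. Translation by $c$
  identifies $\delta$ with $\nabla_*$. Thus (\ref{squares}) is the asserted
  pasting.

  Finally, $\delta(\phi\psi)=\psi^*\delta(\phi)+\delta(\psi)$, so
  $(\mathrm{id},\delta)\colon H\to H\ltimes B$ is a homomorphism. The group $Q$ is
  its strict pullback along the surjection $H\ltimes P\to H\ltimes B$, and
  $H\to H\ltimes P$ is a weak equivalence. This is (\ref{twisted}).
\end{proof}

\begin{remark}
  A vertex of $Q$ is a pair $(\phi,\eta)$ with $\eta\in C^{n-1}$ and
  $D\eta=\phi^*c-c$, that is, a diffeomorphism together with a gauge
  transformation between $\nabla$ and $\phi^*\nabla$. The product is the usual
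  composition of such pairs.
\end{remark}

\begin{remark}
  We took $X$ to be a manifold, as in \cite[Definition 3.2.1]{FRS}, but the
  argument does not need $G$ to be discrete. For any simplicial group acting on a
  simplicial abelian group $M$, take for $P$ the paths in $M$ starting at $0$, for
  $p$ the endpoint map, and $A=\ker p=\Omega M$. The rest of the proof is
  unchanged. It therefore applies to a stack $X$ whenever the action of $\Aut(X)$
  on its connections is presented in this form.
\end{remark}

\subsection{Central extensions}\label{connected}

To recover a central extension we compute the cohomology of $C^\bullet(U)$. For
$V\cong\R^m$, the Poincar\'e lemma with parameters says that
\[
  0\to C^\infty(U,U(1))\to\mathcal{D}^0(U\times V)\to\cdots\to
  \mathcal{D}^n(U\times V)
\]
is exact. Applying this to the intersections of the good cover, and using
Lemma \ref{strict}, we get
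\begin{equation}\label{cohomology}
  H^k(C^\bullet(U))\cong H^k\bigl(X;C^\infty(U,U(1))\bigr)
  \qquad\text{for }k\leq n-1\,,
\end{equation}
with constant coefficients on the right.

\begin{corollary}\label{central}
  If $X$ is $(n-1)$-connected, then the sequence of Theorem \ref{main} is a long
  homotopy fiber sequence of smooth $\infty$-groups and homomorphisms
  \[
    \B^{n-1}U(1)\longrightarrow\Quant(\nabla)\longrightarrow\Ham(\nabla)
    \xrightarrow{\ \nabla_*\ }\B^nU(1)\,.
  \]
\end{corollary}
\begin{proof}
  The functions pulled back from $U$ form a subgroup
  $C^\infty(U,U(1))\subset Z^0$ which $G$ fixes pointwise. Let $K$ be $\DK$ of
  this group placed in degree $n$, so that $K$ presents $\B^nU(1)$. By
  (\ref{cohomology}) the inclusion $K\to B$ is a weak equivalence, and likewise
  $A\simeq\B^{n-1}U(1)$. Hence $H\times K\to H\ltimes B$ is an equivalence of
  $\infty$-groups, compatible with the inclusions of $H$. Now
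  $(\mathrm{id},0)\colon H\to H\times K$ is the pullback of $*\to K$ along the
  projection. Pasting this square to (\ref{twisted}) exhibits $Q$ as the fiber of
  a homomorphism $H\to K$ whose underlying map is $\nabla_*$.
\end{proof}

Pulling back along a Hamiltonian action gives the corresponding sequences for the
Heisenberg $\infty$-groups of \cite{FRS}.

\section{Examples}

We close with a family of examples which shows that the twist in (\ref{twisted})
is necessary, and that the connectivity in Corollary \ref{central} cannot be
lowered.

\subsection{A non-central extension for every $n$}

Let $X=\R^2\times S^{n-1}$, which is $(n-2)$-connected. Let $\nabla$ be the
trivial $U(1)$-$n$-bundle with the connection form
$\alpha=x\,dy\wedge\mathrm{vol}$, where $\mathrm{vol}$ is the standard volume form
of the sphere (for $n=1$, the function $\pm1$ on $S^0$). The curvature $d\alpha$
is a volume form, so $X$ is $n$-plectic.

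\begin{proposition}\label{counter}
  For this $\nabla$, the homomorphism $\Quant(\nabla)\to\Ham(\nabla)$ is not the
  homotopy fiber of any homomorphism of smooth $\infty$-groups
  $\Ham(\nabla)\to L$.
\end{proposition}
\begin{proof}
  Suppose that it is, and evaluate at $U=\R^0$, where stackification changes
  nothing. We get an exact sequence $\pi_2\B L\to\pi_1\B Q\to\pi_1\B H$. In any
  fibration, $\pi_2$ of the base has central image in $\pi_1$ of the fiber. So the
  kernel of $\pi_0Q\to H$ is central.

  By (\ref{cohomology}) this kernel is $\pi_0A=H^{n-1}(X;U(1))$, and by the
  product formula a pair $(\phi,\eta)$ acts on it by conjugation as $\phi^*$. Let
  $r$ be a reflection of the sphere and put $\sigma(x,y,s)=(-x,y,r(s))$. Then
  $\sigma^*\alpha=\alpha$, so $(\sigma,0)\in Q$. But $\sigma^*$ is the inversion
  of $H^{n-1}(X;U(1))=U(1)$ for $n\geq2$, and it exchanges the factors of
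  $H^0(X;U(1))=U(1)^2$ for $n=1$. So the kernel is not central.
\end{proof}

\begin{remark}
  The delooping step in the proof of \cite[Theorem 3.1.4]{FRS}, on which the proof
  of Theorem 3.3.1 there is modeled, presupposes that $\phi\mapsto\phi^*\nabla$ is
  a homomorphism. This is the step that the example rules out. For $n=2$ the
  example agrees with the description of the symmetries of a bundle gerbe as an
  abelian extension in \cite{JK}.
\end{remark}

\end{document}
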